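# No alternating knot is right-angled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champanerkar, Kofman and Purcell asked which alternating links have complements that decompose into right-angled ideal polyhedra, and conjectured that no knot does. We settle their question for knots: no alternating knot is right-angled. The same holds for all almost alternating, Montesinos and toroidally alternating knots. More generally, the conjecture has at most finitely many exceptions of any given Turaev genus.

## 1. Results

A hyperbolic knot K ⊂ S³ is *right-angled* if its complete hyperbolic structure is obtained from finitely many convex right-angled ideal polyhedra by gluing faces in pairs by isometries. Champanerkar, Kofman and Purcell [6] ask which alternating links are right-angled, and conjecture that no knot is. The best previous results I know are these:

- The conjecture holds up to 11 crossings, by comparing volumes [6].
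- The two checkerboard polyhedra of an alternating knot never give such a decomposition (Gan [10]). This leaves all other decompositions open.
- It holds for an infinite family of twist knots (Le–Palmer [16]).
- Decompositions into regular octahedra are excluded by Reid's theorem on arithmetic knots [19].

We make no assumption on the number or shape of the polyhedra. Spanning surfaces are connected, but may be non-orientable or compressible.

**Theorem 1.** Let K be right-angled, and let V be the total number of ideal vertices of the polyhedra. Any two spanning surfaces S₁, S₂ of K, with boundary slopes r₁, r₂, satisfy

$$V\le 18\,\bigl(-2\chi(S_1)-2\chi(S_2)-|r_1-r_2|\bigr).$$

The expression in parentheses is the one behind the Greene–Howie characterisation of alternating knots [12, 13].

Let g(K) be the least genus of a closed surface in S³ on which K has an alternating diagram whose regions are discs. It is zero exactly for alternating knots, and it is at most the Turaev genus [7]. It is at most one for toroidally alternating, almost alternating and Montesinos knots [1, 5].

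**Corollary 2.** If K is right-angled, then V ≤ 72(g(K) − 1). In particular:

1. No alternating knot is right-angled.
2. No almost alternating, Montesinos, toroidally alternating or Turaev genus one knot is right-angled.
3. A right-angled knot has volume less than 36 v_oct (g(K) − 1), where v_oct is the volume of the regular ideal octahedron. Only finitely many knots of each Turaev genus can be right-angled.

*Proof.* Take such a diagram with c crossings on a surface of genus g. Its checkerboard surfaces have χ(S₁) + χ(S₂) = 2 − 2g − c. Their boundaries meet twice at each crossing, always with the same sign because the diagram alternates. So |r₁ − r₂| = 2c, and Theorem 1 gives V ≤ 18(4g − 4).

A right-angled ideal polyhedron with N vertices has volume at most (N − 4)v_oct/2 by [3], which gives the volume bound. A bound on V leaves finitely many polyhedra and gluings, and knots are determined by their complements [11]. ∎

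Theorem 1 rests on a structure theorem.

**Theorem 3.** If K is right-angled, the faces of the polyhedra form two embedded, totally geodesic, mutually orthogonal surfaces, possibly disconnected. One of them has integral boundary slope and has 3, 4 or 5 boundary components.

I do not exclude this configuration in general, so the full conjecture remains open for g(K) ≥ 2.

The starting point is the method by which Morgan, Ransom, Spyropoulos, Ziegler and Trapp [17] classify thrice-punctured spheres in fully augmented links. They cut a surface along checkerboard-coloured right-angled polyhedra and count the areas of the pieces. They then use the fact that a triangular piece comes from three mutually tangent circles, and so is perpendicular to them. Lemma 5 turns this into an inequality for surfaces that need not be geodesic.

## 2. The two surfaces

From now on K is right-angled. Write S³ − K = H³/Γ. Let E be the exterior obtained by removing a small cusp neighbourhood, let T = ∂E, and let μ be the meridian. We repeatedly use that **Γ is generated by the conjugates of μ**.

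The polyhedra lift to a tiling of H³ with four tiles around each edge. The link of each ideal vertex is a Euclidean rectangle, so tiles are 4-valent. Euler's formula gives Σ(4 − n) = 8, summed over the n-gonal faces of a tile. Hence **every tile has a triangular face**.

**Lemma 4.** The faces can be coloured black and white, Γ-invariantly, so that each tile is checkerboard coloured. The faces of each colour form a family of disjoint planes. A black plane and a white plane that meet are orthogonal.

*Proof.* Each tile has two checkerboard colourings, and a choice on one tile determines a choice on each neighbour. This is consistent around an edge, where the four faces alternate in colour. Since H³ is simply connected, we get a global colouring, unique up to exchanging the colours.

Opposite faces at an edge are coplanar and have the same colour. So the plane of a face is a union of faces of that colour. Two such planes can meet only along an edge, where they are orthogonal and have different colours.

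Put an ideal vertex at ∞. The planes through it cut a horosphere in a rectangular grid, with the black lines in one direction and the white lines in the other. A meridian fixing ∞ is a translation, so it does not exchange the colours. Meridians generate Γ. ∎

Let B and W be the resulting black and white surfaces in E. Suppose B has b boundary curves, of slope β, and W has w boundary curves, of slope ω. These curves cut T into V rectangles. Writing Δ for the intersection number of slopes,

$$V=bw\,\Delta(\beta,\omega).\tag{1}$$

## 3. An area inequality

**Lemma 5.** Let S ⊂ E be a connected, properly embedded surface whose boundary is one essential curve on T. Suppose S has no embedded compressing or boundary-compressing disc; it may be one-sided. Let i_W and i_B be the minimal intersection numbers of ∂S with ∂W and ∂B. If 0 ≤ κ, λ ≤ 2 and κ + λ ≤ 3, then

$$\kappa\, i_W+\lambda\, i_B\le -12\chi(S).$$

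*Proof.* Truncate the polyhedra along T. "Edge" will always mean an edge of the original polyhedra. Isotope S to minimise, in this order, its number of points on edges, the number of points of ∂S on the grid, and its number of closed curves in faces.

The manifold E is irreducible with incompressible boundary. So the usual innermost disc and outermost arc moves put S in normal form (see [8]); these moves do not use two-sidedness. Thus:

- **(N1)** S meets the polyhedra in discs, and meets faces and rectangles in arcs.
- **(N2)** No arc has both ends on the same side of its face or rectangle. No arc in a face joins a truncated vertex to an edge ending at that vertex.

The boundary of a disc D crosses e edges and passes k times through rectangles. Call these passages *corners*. So ∂D runs through a cycle of k + e faces, with consecutive faces distinct. Use the combinatorial area of [15, 9], divided by π:

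$$a(D)=k+e/2-2.$$

Counting cells gives Σ a(D) = −2χ(S).

*The small discs.* Suppose k + e = 2. The two faces share an edge or a single vertex. By (N2), D has two corners, at the two ends of a common edge. Call D a bigon. It has a(D) = 0.

Suppose k + e = 3. If the three faces have the same colour, then e = 0, and their boundary circles are mutually tangent at three distinct vertices. Put any one of these at ∞. Two circles become parallel lines, and the third touches them at the other two vertices. The segment joining those vertices is perpendicular to the two lines.

Otherwise two faces F, F′ of one colour meet at a vertex u, and the third face G is orthogonal to both. Putting u at ∞ shows that G is vertical. So the edges F ∩ G and F′ ∩ G end at u. By (N2), ∂D crosses neither edge, and has corners at their other ends. Thus e = 0 and all three vertices lie on G.

In both cases call D a triangle. It has a(D) = 1. Moreover there is a colour such that, with any one of its vertices at ∞, the segment joining the other two is parallel to the grid lines of that colour.

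*Displacements.* Each point of ∂S on the grid lies on a side of a rectangle and is the end of an arc of S in a face. Put the corresponding ideal vertex at ∞. If the arc leads to another ideal vertex, mark the point of the closed side directly above that vertex. If it leads to an edge, mark the point itself. The mark depends only on the arc, so the two adjacent discs agree on it.

Reparametrise the two grid coordinates so that the black lines are x ∈ Z and the white lines are y ∈ Z. For each corner, let δx, δy ∈ [0, 1] be the absolute differences of the coordinates of its two marks. The marks form a closed path homotopic to ∂S. Hence Σ δx ≥ i_B and Σ δy ≥ i_W.

It now suffices to show, for each disc D, that

$$\sum_{\text{corners of }D}(\kappa\,\delta y+\lambda\,\delta x)\le 6\,a(D).$$

For a bigon, the two marks of each corner coincide, so the sum is 0. For a triangle, either δx vanishes at all three corners or δy does, so the sum is at most 6. For any other disc k + e ≥ 4, so a(D) ≥ k/2, while the sum is at most 3k. ∎

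## 4. The position of the meridian

The next lemma uses the planar surfaces from the 6-theorem of Agol [2] and Lackenby [15].

**Lemma 6.** We have wΔ(μ, ω) ≤ 5 and bΔ(μ, β) ≤ 5.

*Proof.* Consider maps f: (S, ∂S) → (E, T) of connected planar surfaces for which exactly one boundary curve is not a multiple of μ in H₁(T). Such maps exist, because the longitude is a product of conjugates of μ^{±1}. Choose one with the fewest boundary curves, say n + 1.

The other n curves are nonzero multiples of μ, since a trivial one could be capped off. Also n ≥ 2, because π₁(T) injects into Γ and distinct elements of π₁(T) are not conjugate in Γ.

No essential embedded arc of S maps to a path homotopic, rel endpoints, into T. Otherwise cut along the arc and push it into T. If the arc joins different boundary curves, this lowers n. If not, it gives two planar surfaces, each with fewer boundary curves than S. One of them has exactly one boundary curve that is not a multiple of μ. Both outcomes contradict minimality.

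Make the boundary curves straight, and make f transverse to W. Then f⁻¹(W) contains at least nwΔ(μ, ω)/2 arcs. Lift to universal covers. Each arc maps into a single white plane, and each boundary line crosses each white plane at most once. So the arcs are essential, and the two ends of each lie on different horospheres.

Two parallel arcs would give two distinct white planes with two common ideal points. This is impossible, since white planes are disjoint. A surface contains at most −3χ disjoint, pairwise non-parallel essential arcs. Therefore nwΔ(μ, ω) ≤ 6(n − 1), which gives the claim. The same argument applies to B. ∎

**Lemma 7.** If β = μ, then ω is integral and w ≥ 3.

*Proof.* Let d = Δ(μ, ω) ≥ 1, and suppose d ≥ 2. We bend along W, in the sense of Thurston and Johnson–Millson [14], so as to kill the meridian.

Embed H³ in H⁴, and let Γ act preserving each side of H³. Put θ = 2π/(wd). For a co-oriented white plane p, let R_p be the rotation of H⁴ about p through θ that turns the normal of p towards a fixed side of H³. Reversing the co-orientation inverts R_p, and γR_pγ⁻¹ = R_{γp} for γ ∈ Γ.

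Fix a point o off the white planes. Let p₁, …, p_k be the white planes crossed in going from o to γo, co-oriented by the direction of travel. Put

$$\sigma(\gamma)=R_{p_1}\cdots R_{p_k}\,\gamma .$$

The white planes are disjoint and backtracking cancels, so σ is a homomorphism from Γ to Isom(H⁴).

Take o near the cusp at ∞. A horosphere of H⁴ at ∞ is R × C, where R is the direction of ω. Since μ = β is perpendicular to ω, it translates C by a real number L.

Let τ be translation of C by L/d. The family of white lines is τ-invariant, with w lines per period. Each R_{p_j} occurring in σ(μ) rotates C through θ, always in the same sense. Hence

$$\sigma(\mu)=(R_{p_1}\cdots R_{p_w}\tau)^d .$$

The map in parentheses rotates C through 2π/d, so σ(μ) = 1. Thus σ is trivial. But no white plane separates o from ωo, so σ(ω) = ω ≠ 1. This contradiction shows d = 1.

Now cap off B with disjoint meridian discs to get a closed surface in S³. It has a cell structure whose 2-cells are the black faces and whose vertices lie on K. Every vertex has valence w.

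If w = 1, each component has a single edge. This is impossible, since faces have at least three sides.

If w = 2, each component has equally many vertices and edges, so its Euler characteristic equals its number of faces. It is orientable, so it is a sphere with two faces. Take an innermost such sphere. A polyhedron inside it has at most two black faces. But any white face of a polyhedron is adjacent to at least three black faces. So w ≥ 3. ∎

## 5. Surfaces with few boundary curves

**Proposition 8.** max(b, w) ≥ 3.

We show that otherwise the tiling is too symmetric. The obstruction is the following normal closure argument, of the kind used in [19].

**Lemma 9.** The group Λ of orientation-preserving isometries of the coloured tiling has no subgroup isomorphic to A₄.

*Proof.* Put the fixed point of μ at ∞. The stabiliser Λ_∞ is discrete and preserves both grid directions, so its elements have the form z ↦ ±z + c. They conjugate μ to μ^{±1}.

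There is only one cusp, so Λ = ΓΛ_∞. Hence every Λ-conjugate of μ lies in Γ, and Γ is normal in Λ. The group Λ/Γ is a quotient of Λ_∞, so it has an abelian subgroup of index at most 2. Finite subgroups of Λ embed in Λ/Γ because Γ is torsion-free. But A₄ has no abelian subgroup of index at most 2. ∎

### A recurrence

Choose Γ-invariant horoballs, not necessarily disjoint. The *corner length* at a vertex of a face is the length of the horocyclic arc there. For a geodesic e joining two ideal vertices, let t(e) = exp(−ℓ), where ℓ is the signed distance between the two horoballs. In an ideal triangle, the corner lengths at the ends of a side e have product t(e); see [18].

Let v₀, …, v_{n−1} be the vertices of a face whose corner lengths all equal h. Put t_k = t(v_k v_{k+1}). Let ρ_k be the horocyclic length at v_{k+1} between the geodesics to v₀ and to v_{k+2}. Triangulating from v₀ gives

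$$\rho_0=h,\qquad \rho_k=h-\frac{t_k}{\rho_{k-1}},\qquad \rho_k>0\ \text{ for }k<n-2,\qquad \rho_{n-2}=0.\tag{2}$$

Any vertex may serve as v₀. In particular, for each side e,

$$t(e)\le h^2,\quad\text{with equality if and only if the face is a triangle.}\tag{3}$$

**Lemma 10.** Suppose a tile P has all white corner lengths equal to 1 and all black corner lengths equal to y. Suppose that exactly one of the two white faces at each vertex is a triangle. Then P is combinatorially a rhombicuboctahedron or a rhombicosidodecahedron, and y determines which.

*Proof.* Call the non-triangular white faces *large*. The sides of a black face lie alternately on white triangles, where t = 1, and on large faces. Call an edge of a large face *short* if its black face is a quadrilateral, and *long* otherwise.

Put A = y² − 1. Apply (2) to a black face, with t₁ = 1, t₂ = t(e) and t₃ = 1. We get A > 0 from ρ₁ > 0. We have ρ₂ = 0 if e is short, and ρ₃ > 0 if e is long. Therefore

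$$t(e)=A\ \text{ if $e$ is short},\qquad t(e)<\frac{A^2}{1+A}<A\ \text{ if $e$ is long}.\tag{4}$$

Suppose P has s short and l long edges. Then it has s + l vertices and s + l + 2 faces. Of these faces, (s + l)/3 are white triangles and at most s/2 + l/3 are black. So at least 2 + s/6 + l/3 are large. Writing s(Q) and l(Q) for the counts on a large face Q,

$$\sum_Q\bigl(6-s(Q)-2l(Q)\bigr)\ge 12.\tag{5}$$

By (2), consecutive sides of a white quadrilateral have t + t′ = 1, so opposite sides have equal t. Hence a positive term in (5) comes from an m-gon with all sides short, where m is 4 or 5. By (2), A = 1/2 if m = 4, and A = (3 − √5)/2 if m = 5. So y determines m. Call a large face *regular* if it is an m-gon with all sides short.

*(a) A large face with m − 2 consecutive short sides is regular.* Indeed ρ_{m−2} = 0, so it is an m-gon. In an m-gon, any m − 3 consecutive values of t determine the next one, so all of them equal A.

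*(b) An irregular large face has at least three long sides.* By (a) it has at least one. Start (2) at that side and compare with a regular face. By (4), ρ₁, …, ρ_{m−2} are strictly larger, so the face has more than m sides.

Now (a) gives three long sides, unless m = 5 and the face is a hexagon with values A, A, C, A, A, C′. In that case (2) gives ρ₂ = A and ρ₃ = 1 − C/A = A. So C = A(1 − A) > A², contradicting (4). This proves (b).

Call two large faces *neighbours* if they lie on opposite sides of a black quadrilateral. A regular face Q has neighbours Q₁, …, Q_m in cyclic order. Let d(Q) be the number of indices k with Q_k irregular. By (b), an irregular face Q contributes at most −s(Q) to (5). Hence

$$\sum_{Q\text{ regular}}\bigl(6-m-d(Q)\bigr)\ge12.\tag{6}$$

The faces Q, Q_k, Q_{k+1} lie at the three vertices of a white triangle. So if Q_{k+1} is regular, it is a neighbour of Q_k, across a side of Q_k adjacent to the one facing Q. The same holds for Q_{k−1}.

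By (a), Q_k is therefore regular if one of Q_{k±1} is regular (when m = 4), or if both are (when m = 5). So either d(Q) = 0, in which case we call Q *full*, or d(Q) ≥ 2(6 − m).

By (6), the full faces outnumber the other regular faces. Every regular face has m neighbours, so some two full faces are neighbours.

If Q and Q_k are full, then Q_{k+1} has four consecutive regular neighbours: Q_{k+2}, Q, Q_k, and one further neighbour of Q_k. So Q_{k+1} is full. Repeating this, every large face reachable from Q through neighbours is full.

These faces, together with the black quadrilaterals on their sides and the triangles at their vertices, form a closed surface. It must be all of ∂P. The neighbour relation therefore triangulates the sphere with all degrees equal to m. This triangulation is the octahedron or the icosahedron, and P is as claimed. ∎

### Proof of Proposition 8

Suppose b, w ≤ 2.

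*Step 1: corner lengths.* Fix a base tile. Give each tile a type (i, j) ∈ (Z/2)², by counting the black and the white planes that separate it from the base tile.

A white corner length is the distance between two consecutive black grid lines. If b = 1, this distance is constant. If b = 2, the meridian crosses an even number of black planes, so Γ preserves i. The two annuli of T − ∂B then correspond to the two values of i.

In either case, all white corner lengths of a tile of type (i, j) equal a number x_i. Likewise, all its black corner lengths equal a number y_j.

Rescale the horoballs so that min(x₀, x₁, y₀, y₁) = 1. All four types occur around every edge, so (3) gives t(e) ≤ 1 for every edge e. By (3) again, every triangular face has corner lengths 1.

After exchanging the colours if necessary, **x₀ = x₁ = 1 and some white face is a triangle**. If all four numbers equal 1, this holds because triangles exist. Otherwise we may assume y_j > 1 for some j. Then the triangles of the tiles of types (0, j) and (1, j) are white, and the claim follows.

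A white face is now a triangle if and only if one, equivalently each, of its edges has t = 1. So each component of W either consists of triangles or contains none.

*Step 2: the tiles.* Suppose all white faces are triangles (compare [10]). Then t = 1 on every edge. By (2), the black faces of a tile all have the same number n of sides, determined by y_j. Joining black faces across ideal vertices triangulates the sphere with all degrees equal to n. So the tile is combinatorially an octahedron, a cuboctahedron or an icosidodecahedron.

Otherwise W has a component of each kind, each with one boundary curve. The two kinds of white line then alternate in the grid, and Lemma 10 applies to every tile.

In both cases the coloured combinatorial type of a tile depends only on j. A convex ideal polyhedron is determined by its combinatorics and dihedral angles [20]. So combinatorial isomorphisms between tiles are realised by isometries.

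*Step 3: symmetry.* A *flag* is a triple (P, F, e) consisting of a tile, one of its faces, and a side of that face. Its *label* records j, the colour of F, and whether the white faces at e are triangles.

For each of the five solids above, the colour-preserving rotation group contains A₄ and is transitive on flags with a given label. So any two flags with the same label are related by an orientation-preserving isometry of their tiles, and this isometry preserves labels.

Suppose such an isometry takes (P, F, e) to (P′, F′, e′). Replace P and P′ by the tiles across F and F′. The two new flags again have equal labels. The isometry between them induces the same map on the vertices of F, so it is the same isometry of H³. By induction, it preserves the whole coloured tiling.

Hence Λ contains the colour-preserving rotation group of a tile, and so contains A₄. This contradicts Lemma 9. ∎

## 6. Proofs of the theorems

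*Proof of Theorem 3.* Lemma 4 gives the two surfaces. If one has meridional slope, Lemma 7 shows that the other has integral slope and at least three boundary curves. Lemma 6 shows that it has at most five.

If neither is meridional, Proposition 8 lets us assume w ≥ 3. Then wΔ(μ, ω) ≤ 5 forces Δ(μ, ω) = 1 and w ≤ 5. ∎

*Proof of Theorem 1.* Name the colours so that ω ∈ Z and 3 ≤ w ≤ 5. Write β = p/q in lowest terms, allowing 1/0. For real r, put

$$\psi(r)=\frac{wb\,|qr-p|}{18}.$$

This function is convex and nonnegative. By (1), ψ(ω) = V/18. By Lemma 6, its Lipschitz constant is at most 25/18, which is less than 2.

Let S be a spanning surface of slope r. Compress it whenever possible, discarding closed components. This raises χ and does not change the slope. When no compression is possible, perform a boundary compression if one exists, and then repeat.

The surface is incompressible at each boundary compression. So the arc in which the disc meets T must span the annulus T − ∂S. Surgery along such an arc produces a single curve, with the same class mod 2 as the old curve and intersection number 2 with it. The denominators of the slopes therefore stay odd. The numerical slope changes by at most 2, while χ rises by 1.

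The process ends with a surface S′ satisfying the hypotheses of Lemma 5. Its slope r′ is a rational number with

$$|r-r'|\le 2\bigl(\chi(S')-\chi(S)\bigr).\tag{7}$$

For S′ we have i_W ≥ w|r′ − ω| and i_B ≥ b|qr′ − p|. The weights κ = 6/w and λ = w/3 are admissible in Lemma 5 for w = 3, 4, 5. Dividing its conclusion by 6 gives

$$|r'-\omega|+\psi(r')\le-2\chi(S').$$

Combining this with (7), for each sign ε = ±1,

$$-2\chi(S)-\varepsilon(r-\omega)\ \ge\ |r'-\omega|-\varepsilon(r'-\omega)+\psi(r')\ \ge\ 0.\tag{8}$$

By convexity, there is a sign ε₀, independent of S, such that ψ(r′) ≥ ψ(ω) on the ray ε₀(r′ − ω) ≥ 0. On the opposite ray, the Lipschitz bound gives 2|r′ − ω| + ψ(r′) ≥ ψ(ω). So for ε = ε₀, the middle term of (8) is always at least ψ(ω) = V/18.

Finally, assume r₁ ≥ r₂. Apply (8) to S₁ with ε = +1 and to S₂ with ε = −1. One of these signs is ε₀, so adding the two inequalities gives

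$$-2\chi(S_1)-2\chi(S_2)-(r_1-r_2)\ge V/18.\qquad∎$$
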